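\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Sharp Thresholds for Entanglement near Extremality:\\ Strips, Cylinders and Balls in Reissner-Nordstr\"om AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the holographic thermo-mutual information (TMI) between regions of general shape and unequal size in the thermofield double dual to planar Reissner-Nordstr\"om AdS${}_{d+1}$, as $T\to0$ at fixed chemical potential $\mu$. A strip of fixed width is known to keep a non-zero TMI with the entire second CFT in this limit. We show that this is special to strips. For a region bounded in $n$ directions, the critical size stays finite for $n=1$, grows as $\sqrt{\ln(\mu/T)}$ for $n=2$, and grows as $\ln(\mu/T)$ for $n\ge3$. Every fixed bounded region therefore decouples from the second CFT at low enough temperature. We obtain the sharp coefficients and the leading TMI above threshold. For $n=2$ these depend only on the area of the cross-section, while for $n\geq3$ balls are optimal at given volume. We also find how much of the second CFT is needed. A fixed strip requires a partner of width $\ln^2(\mu/T)$, whereas cylinders and balls near threshold require a partner whose size is a power of $1/T$, with an exponent that we compute.
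\end{abstract}

%================================================================
\section{Introduction}
%================================================================

The two-sided AdS black hole is dual to a pair of CFTs in the thermofield double (TFD) state \cite{Maldacena}, and it is the basic example of a connected geometry built from entanglement. The area of the horizon gives the total amount of this entanglement. To learn where it is stored, one can use the Ryu-Takayanagi (RT) formula \cite{RT} to compute the mutual information between a region of one CFT and a region of the other \cite{MR,HM}. This is the thermo-mutual information (TMI) of \cite{MR}.

The question is most interesting for a charged black brane near extremality, where the entropy density stays finite while the wormhole grows without bound. Andrade, Fischetti, Marolf, Ross and Rozali \cite{AFMRR} studied strips in Reissner-Nordstr\"om AdS${}_5$ (RNAdS${}_5$). They found that two equal strips have non-zero TMI only if their width grows as $\ln(\mu/T)$, but that a strip of fixed width can have non-zero TMI with the entire second CFT even as $T\to0$. The latter was one of their two reasons to suggest that part of the entanglement stays localized on the scale $1/\mu$. Leichenauer \cite{Leichenauer} extended the analysis of equal strips to general dimension. Related work treats strips in a single charged CFT \cite{Tonni,KP}, the volume law for large regions of any shape \cite{LM}, and the saturation of the Araki-Lieb inequality \cite{HMRT}, which is equivalent to the vanishing of TMI with the entire second CFT. To our knowledge the near-extremal thresholds have not been found for any shape other than a strip.

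A strip is infinite in all directions but one, and this turns out to matter. We consider regions bounded in $n$ of the $d-1$ spatial directions and find that $n=1$, $n=2$ and $n\ge3$ obey three different laws. Table \ref{tab} shows the results for RNAdS${}_5$. In particular, a bounded region of fixed size has no TMI with any part of the second CFT once $T$ is small enough.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
region & with its mirror image & with the entire second CFT\\ \hline
strip (width) & $2\,\ell_\mu\LL$ & finite\\
cylinder (radius) & $1.9\,\ell_\mu\LL$ & $\ell_\mu\sqrt{\LL}$\\
ball (radius) & $2.7\,\ell_\mu\LL$ & $0.83\,\ell_\mu\LL$
\end{tabular}
\caption{Critical sizes for non-zero TMI as $T\to0$ in $d=4$. Here $\LL=\ln(\mu/T)$ and $\ell_\mu=\gamma/(\sqrt6\,\mu)$, with $\gamma$ the ratio of couplings defined in \cite{AFMRR}. The scalings in the first row are those of \cite{AFMRR}. The decimals are rounded roots of \eqref{crit}.}
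\label{tab}
\end{table}

A rough estimate explains the three laws. The throat is nearly a flat slab, with half-length $H\propto\ln(\mu/T)$. A region of size $R$ gains an area of order $R^n$ by connecting to the other side. It pays for pulling the RT surface a distance $H$ off the horizon, and the surface must relax back within a screening length $W\sim T^{-1/2}$. This is a capacitance problem. The cost is of order $H^2/W$ for $n=1$, $H^2/\ln W\sim H$ for $n=2$, and $H^2R^{n-2}$ for $n\ge3$. It vanishes as $T\to0$ only in the first case. Below we replace this estimate by matching upper and lower bounds, which hold for the true minimal surface without assuming its topology or any rotational symmetry. The tools are standard ones: cutting and pasting, symmetrization and density estimates \cite{Maggi}, and calibrations, known in holography as bit threads \cite{FH}.

Section \ref{sec:setup} describes the geometry, section \ref{sec:MI} derives the results, and section \ref{sec:disc} discusses them. Three appendices contain supporting estimates.

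We work throughout at order $1/G_N$ and take $G_N\to0$ before $T\to0$, so the quantum effects of \cite{IT} do not enter. As in \cite{AFMRR}, we assume a theory in which RNAdS is not replaced by another phase, such as that of \cite{HHH}, at the temperatures considered.

%================================================================
\section{The Near-Extremal Wormhole}
\label{sec:setup}
%================================================================

We first write the RT problem in a form suited to the extreme limit. The letters $c$ and $C$ denote positive constants that do not depend on $T$ or on the UV cutoff, and $x_+=\max(x,0)$.

\subsection{Planar Reissner-Nordstr\"om AdS as a weighted slab}

For $d\ge3$, and in units where the horizon lies at $z=z_0=1$, the metric is
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\Big[-f\,dt^2+\frac{dz^2}{f}+dx^2_{d-1}\Big],\qquad f=1-(1+\alpha^2)z^d+\alpha^2z^{2d-2}.
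\end{equation}
Here $\alpha\propto\mu z_0$, and the temperature is given by $\tau\equiv4\pi Tz_0=d-(d-2)\alpha^2$. As $T\to0$ the product $\mu z_0$ tends to a constant, which is $\sqrt2\,\gamma$ for $d=4$.

On the slice $t=0$ define $\xi=\int_0^zdz/\sqrt f$, and let $H$ be its value at the horizon. Continuing through the bifurcation surface, $\xi$ runs from $0$ at CFT${}_1$ to $2H$ at CFT${}_2$. The slice is conformal to a flat slab, and a surface in it is assigned the entropy
\begin{equation}
s\int w(\xi)\,dA,\qquad w=z^{-(d-1)},
\end{equation}
where $dA$ is the flat area element and $s$ is the thermal entropy density. The weight satisfies $w(2H-\xi)=w(\xi)$ and decreases on $(0,H)$ to a quadratic minimum $w(H)=1$. With $\kappa=\sqrt{d(d-1)}$, appendix \ref{app:throat} shows that
\begin{align}
\kappa H&=\ln(\mu/T)+O(1),\label{H}\\
w-1&\le Ce^{-\kappa\xi}&&(1\le\xi\le H),\label{wup}\\
w-1\ge ce^{-\kappa\xi},\qquad -w'/w&\ge ce^{-\kappa\xi}&&(0<\xi\le H-1).\label{wlow}
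\end{align}
For $d=4$, $z_0/\kappa$ tends to the length $\ell_\mu$ of table \ref{tab}.

\subsection{Entropies as minimal cuts}

We take regions $A=\Omega\times\mathbb R^{d-1-n}$ in CFT${}_1$ and $B=\Omega'\times\mathbb R^{d-1-n}$ in CFT${}_2$, with $\Omega,\Omega'\subset\mathbb R^n$ bounded. Entropies are quoted in units of $s$ times the volume of the remaining directions. The TMI is
\begin{equation}
I(A:B)=S_A+S_B-S_{A\cup B}.
\end{equation}
It is non-negative and does not decrease when either region is enlarged \cite{HT}. As in \cite{AFMRR}, $I(A:{\rm CFT}_2)$ is the limit in which $\Omega'$ grows to fill $\mathbb R^n$ at fixed $T$.

Place cutoffs at $\xi=\epsilon$ and $\xi=2H-\epsilon$. The entropy $S_X$ is the minimum of the weighted area $\A_w(E)$ of $\partial E$ over bulk sets $E$ that meet the cutoff surfaces in $X$. Portions of $\partial E$ may run along a cutoff surface, and are then counted in the area. We write $\A_w(E;\xi_a,\xi_b)$ for the part with $\xi_a<\xi<\xi_b$, and $\A$ for flat areas, so that $\A\le\A_w$. Levels at which we cut are always taken to be generic.

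The area obeys
\begin{equation}
\A_w(E\cup E')+\A_w(E\cap E')\le\A_w(E)+\A_w(E').
\label{submod}
\end{equation}
Hence there is a unique smallest minimizer (see \cite{Headrick}), and we always use this one. It inherits the symmetries of $X$. Regulating the $d-1-n$ extra directions by a torus, we may therefore drop them. If both regions lie in $|x|\le W$ then so does the minimizer, since projecting onto this cylinder preserves $\xi$ and does not increase area.

We will also need to know how far a minimizer can stray from its boundary region. Appendix \ref{app:throat} gives a constant $C_0$ for which the following holds, with $1\le\xi\le H-2$ and whatever the region in CFT${}_2$:
\begin{equation}
\begin{gathered}
\text{if ${\rm dist}(x,\partial\Omega)\ge C_0e^{\kappa\xi/2}$, then $(\xi,x)$ is interior to $E$ for $x\in\Omega$,}\\
\text{and exterior to $E$ for $x\notin\Omega$.}
\end{gathered}
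\label{barrier}
\end{equation}
The mirror statement holds at the other boundary.

%================================================================
\section{Mutual Information}
\label{sec:MI}
%================================================================

We now state the main results, which concern $n\geq2$. Let $\Omega=R\,\Omega_0$, where $\Omega_0$ is any fixed bounded shape with smooth boundary. Write $|\Omega|$ for its volume and $R_\Omega$ for the radius of the ball with that volume. Let the partner $\Omega'$ be the ball $|x|<W$ with $W=(\mu/T)^p$. Here $p>0$ is fixed, and $p=\infty$ stands for all of CFT${}_2$. Define
\begin{equation}
\bar p=\min(p,\tfrac12),\qquad h=2(1-\bar p)H,\qquad\Lambda=\bar p\,\kappa H .
\end{equation}
The length $h$ is the distance, up to $O(1)$, from CFT${}_1$ to the entanglement wedge of $B$. As $T\to0$ we find the following.

\begin{enumerate}[i)]
\item For $n=2$ and fixed $|\Omega|/H$,
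\begin{equation}
I(A:B)=\Big[\,2|\Omega|-\frac{\pi h^2}{\Lambda}\Big]_++o(H).
\label{main2}
\end{equation}
For every shape, the threshold with the entire second CFT is thus $|\Omega|=\pi H/\kappa$.

\item For $n\ge3$ and fixed $R/H$,
\begin{equation}
I(A:B)=2|\Omega|-\C(\Omega,h)+o(H^n)\ \le\ |\Omega|\,F(h/R_\Omega)+o(H^n),
\label{main3}
\end{equation}
with equality for balls. Here $\C$ is the flat-space minimal area defined in \eqref{Cdef}. The function $F(\lambda)$, given in \eqref{F}, is positive precisely for $\lambda<\lambda_c$. The critical radius of a ball is thus $h/\lambda_c$, which is $H/\lambda_c$ for the entire second CFT.

\item For $n\geq2$ and fixed $R/H$, with the partner replaced by the mirror image $\Omega'=\Omega$,
\begin{equation}
I(A:B)\le2|\Omega|\,\tilde F(H/R_\Omega)+o(H^n),
\label{mainm}
\end{equation}
with equality for balls. The function $\tilde F$ is positive precisely for $\lambda<\tilde\lambda_c$.

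\item If $|\Omega|$ lies below the threshold in i), or below the threshold for a ball in ii) or iii), by any fixed factor, then $I(A:B)$ is exactly zero at small $T$.
\end{enumerate}

By monotonicity, iv) extends to every subregion of such a region, however irregular. We begin with strips, for which there is an exact formula, and then derive i)--iv) in turn.

\subsection{Strips of unequal width}

Take concentric strips of widths $L$ and $W$. The surfaces are now curves, and for $0\le q\le w$ their length element obeys
\begin{equation}
w\sqrt{d\xi^2+dx^2}\ge q\,|dx|+\sqrt{w^2-q^2}\,|d\xi| ,
\label{stripcal}
\end{equation}
with equality on the geodesic of conserved momentum $q$. Define
\begin{equation}
g(q)=2\int_0^H\Big[(w^2-q^2)_+^{1/2}-(w^2-1)^{1/2}\Big]d\xi ,\qquad \sigma(L)=\min_{q\ge1}\,[\,qL+g(q)\,],
\end{equation}
and let $S_0=2\int_\epsilon^H(w^2-1)^{1/2}d\xi$.

A minimal curve joining the two edges of one strip does not cross the horizon. Applying \eqref{stripcal} with $q$ equal to the value of $w$ at its deepest point, its length is at least $S_0+\sigma(L)$. The minimum defining $\sigma$ occurs at the $q$ whose geodesic has width $L$, so this bound is attained. The two curves that cross the wormhole have total length at least $2S_0+q|W-L|+2g(q)$ for every $q\le1$, with equality at the maximizing $q$. Therefore, at any temperature,
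\begin{equation}
I=\Big[\sigma(L)+\sigma(W)-\max_{0\le q\le1}\big(q|W-L|+2g(q)\big)\Big]_+ .
\label{stripexact}
\end{equation}

To take $T\to0$, set $k=|1-q^2|^{1/2}$. For $q\le1$ the integrand of $g$ lies between $(k-\sqrt{w^2-1})_+$ and $k$. For $q\ge1$ it is non-positive, and its magnitude is at most the least of $k$, $\sqrt{w^2-1}$ and $k^2/\sqrt{w^2-1}$. Then \eqref{wup} and \eqref{wlow} give
\begin{equation}
2kH-Ck\ln(2/k)\le g\le2kH\quad(q\le1),\qquad-Ck\le g\le0\quad(q\ge1).
\end{equation}
It follows that $\sqrt{L^2-C^2}\le\sigma(L)\le L$ for $L>C$. The maximum in \eqref{stripexact} is $D-O(k\ln(2/k))$, where $D=\sqrt{(W-L)^2+16H^2}$ and $k=4H/D$. Sending $W\to\infty$ gives $I(A:{\rm CFT}_2)=[\sigma(L)+L]_+$, which has the finite threshold found in \cite{AFMRR}. For finite partners we obtain
\begin{align}
I&=\Big[L+W-\sqrt{(W-L)^2+16H^2}+O(1)\Big]_+&&(L,W\text{ of order }H),\\
I&=\Big[\sigma(L)+L-8H^2/W+o(1)\Big]_+&&(L\text{ fixed},\ W\text{ of order }H^2).
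\end{align}
In the first regime the transition lies on the hyperbola $LW=4H^2$, and equal strips need $L=2H$.\footnote{The critical width displayed in \cite{AFMRR} is half of this. Equating the leading areas computed there, which are $2L$ and $4H$ in our units, gives $L=2H$.} In the second it lies at
\begin{equation}
W\simeq\frac{8H^2}{I(A:{\rm CFT}_2)} .
\end{equation}
The TMI of a fixed strip with the second CFT thus first becomes visible in a partner of width $\ln^2(\mu/T)$.

\subsection{Bounds for general regions}

For $n\geq2$ we cannot solve for the surfaces. We instead cut and paste the exact minimizers, which cancels all UV divergences automatically.

Let $E$ be the minimizer for $A\cup B$, and let $m(\xi)$ be the volume of its slice at $\xi$. For $\xi_a<\xi_b$, the sets $E\cap\{\xi<\xi_a\}$ and $E\cap\{\xi>\xi_b\}$ are competitors for $S_A$ and $S_B$. Hence
\begin{equation}
I\le w(\xi_a)m(\xi_a)+w(\xi_b)m(\xi_b)-\A_w(E;\xi_a,\xi_b).
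\label{cut}
\end{equation}
Set $\xi_1=\kappa^{-1}\ln R$. Then $w(\xi_1)=1+O(1/R)$. By \eqref{barrier}, the slice of $E$ at $\xi_1$ agrees with $\Omega$ except within $C_0\sqrt R$ of $\partial\Omega$, so the two differ by a volume $o(|\Omega|)$. The same is true of the minimizer $E_A$ for $A$ alone.

Let $N$ be the outward unit normal of $E$, and define the excess area
\begin{equation}
J(\xi_a,\xi_b)=\A(E;\xi_a,\xi_b)+m(\xi_a)-m(\xi_b)=\int(1+N_\xi)\,dA .
\label{J}
\end{equation}
The second form follows from the divergence theorem, and shows that $J$ is non-negative and additive. For any $\xi_*>\xi_1$, \eqref{cut} gives
\begin{equation}
I\le2|\Omega|-J(\xi_1,\xi_*)+\big(w(\xi_*)-1\big)m(\xi_*)+o(|\Omega|).
\label{upper}
\end{equation}

To bound $J$, write $m=\omega_nr^n$ with $\omega_n$ the volume of the unit ball, and let $P=n\omega_nr^{n-1}$. In any layer, $\int|N_x|\,dA$ is the $\xi$-integral of the perimeter of the slices. This perimeter is at least $P$ by the isoperimetric inequality. Since $-\int N_\xi\,dA$ is the change in $m$, we obtain the Schwarz symmetrization inequality
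\begin{equation}
\A(E;\xi_a,\xi_b)\ge\int_{\xi_a}^{\xi_b}\sqrt{P^2+m'^2}\,d\xi=\int P\sqrt{dr^2+d\xi^2},
\label{sym}
\end{equation}
where a jump in $m$ counts as a segment at constant $\xi$.

For a lower bound on $I$ it suffices by monotonicity to take $p\le\frac12$. Let
\begin{equation}
\xi_e=2H-\min\Big\{H-2,\ \frac2\kappa\ln\frac{W}{2C_0}\Big\}=h+O(1).
\end{equation}
By the mirror of \eqref{barrier}, the ball $|x|\le W/2$ at level $\xi_e$ is interior to the minimizer $E_B$ for $B$. Let $G$ be any bounded set in $\xi_1<\xi<\xi_e$ that starts on $\Omega$ and ends on a subset $G_e$ of this ball. Put $K=(E_A\cap\{\xi<\xi_1\})\cup G$, and let $U$ be the weighted area of $\partial E_A$ in $\xi<\xi_1$. Then
\begin{align*}
S_A&\ge U+|\Omega|-o(|\Omega|),\\
\A_w(K)&\le U+\A_w(G;\xi_1,\xi_e)+w(\xi_e)|G_e|+o(|\Omega|),\\
\A_w(K\cap E_B)&\ge w(\xi_e)|G_e|+|G_e| .
\end{align*}
The first line holds because a line in the $\xi$ direction through the slice of $E_A$ at $\xi_1$ must leave $E_A$ at larger $\xi$. The third holds because $G_e$ is a face of $K\cap E_B$, and a line through it must leave this set again at smaller $\xi$. Using $K\cup E_B$ as a competitor for $S_{A\cup B}$ and applying \eqref{submod}, we find
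\begin{equation}
I\ge|\Omega|+|G_e|-\A_w(G;\xi_1,\xi_e)-o(|\Omega|).
\label{lower}
\end{equation}

\subsection{Cylinders and disks}

Let $n=2$, so that $R$ is of order $\sqrt H$. We first bound $I$ from above. If $p<\frac12$, choose $\xi_*=h$. Then $m(\xi_*)\le\pi W^2$ and $w(\xi_*)-1\le C/W^2$. If $p\ge\frac12$, choose $\xi_*=H-2$. Then \eqref{barrier} gives $m(\xi_*)\le Ce^{\kappa H}$ for all $W$, while $w(\xi_*)-1\le Ce^{-\kappa H}$. In both cases
\begin{equation}
r(\xi_*)\le Ce^{\Lambda},\qquad\big(w(\xi_*)-1\big)m(\xi_*)=O(1).
\end{equation}

Take any $\xi_a\geq\xi_1$ for which $y=\xi_*-\xi_a$ is of order $H$, and set $b=y/\Lambda$, which is of order one. If $r<b$ somewhere in $[\xi_a,\xi_*]$, then \eqref{sym} gives $J\ge2\int(-m')_+\,d\xi\ge2m(\xi_a)-2\pi b^2$. Otherwise we may use
\begin{equation}
\sqrt{P^2+m'^2}\ge2\pi b+m'\sqrt{1-b^2/r^2}
\end{equation}
throughout the interval. Since $1-\sqrt{1-u}\le(u+u^2)/2$ for $0\le u\le1$, this gives
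\begin{equation}
J\ge2\pi by-\int_b^{Ce^\Lambda}\Big(1-\sqrt{1-b^2/r^2}\Big)2\pi r\,dr\ge2\pi by-\pi b^2\Lambda-O(1).
\end{equation}
Combining the two cases,
\begin{equation}
J(\xi_a,\xi_*)\ge\min\Big\{2m(\xi_a),\ \frac{\pi y^2}{\Lambda}\Big\}-O(1).
\label{J2}
\end{equation}
Setting $\xi_a=\xi_1$ and using \eqref{upper} gives the upper bound in \eqref{main2}.

For the lower bound we take $p\leq\frac12$. Let $R'=O(\sqrt H)$ be the radius of a centered disk containing $\Omega$, and set $r_e=W/H$ and $\xi_2=3\kappa^{-1}\ln H$. Let $G$ consist of the points of the layer with $x\in\Omega$ or $\xi>v(|x|)$, where
\begin{equation}
v(r)=\xi_2+(\xi_e-\xi_2)\frac{[\ln(r/R')]_+}{\ln(r_e/R')} .
\end{equation}
Then $G_e$ is the disk of radius $r_e$. The wall over $\partial\Omega$ has weighted area $O(\sqrt H\ln H)$, so \eqref{lower} gives
\begin{equation}
I\ge2|\Omega|-\int_{|x|<r_e}\Big[w(v)-1+\tfrac12w(v)\,v'^2\Big]d^2x-o(H).
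\end{equation}
As $w(v)=1+o(1)$ uniformly, the gradient term is $\pi h^2/\Lambda+o(H)$. For the other term, \eqref{wup} and its mirror give $w(v)-1\le Ce^{-\kappa v}+C/W^2$. On $R'\le r\le r_e$ the function $r^2e^{-\kappa v}$ is a pure power of $r$, and it is $O(H^{-2})$ at both ends. Since $\int dr/r=O(H)$ there, the integral of $w(v)-1$ is $O(1/H)$. Together with $I\ge0$, this proves \eqref{main2}.

\subsection{Balls and other regions with $n\ge3$}

Here $R$ is of order $H$, and the limit is a problem in a flat slab $0<\xi<h$. Define
\begin{equation}
\C(\Omega,h)=\inf_G\big[\A(G)+|\Omega|-|G_h|\big],
\label{Cdef}
\end{equation}
where $G$ is any bounded set that starts on $\Omega$, and $G_h$ is its unconstrained slice at $\xi=h$. The area $\A(G)$ includes any portion running along $\xi=0$ but not the face $G_h$. The empty set gives $\C\le2|\Omega|$. Stretching $\xi$ by a factor $\chi\ge1$ replaces the integrand of \eqref{J} by $(\chi^2|N_x|^2+N_\xi^2)^{1/2}+N_\xi$. Hence $\C(\Omega,h)\le\C(\Omega,\chi h)\le\chi^2\C(\Omega,h)$, and $\C$ is continuous in $h$. It is also homogeneous of degree $n$ under overall dilations.

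For the lower bound on $I$, fix a nearly optimal $G$ for the problem rescaled by $R$. Dilate it by $R$ and stretch it by a factor $1+o(1)$ to fit between $\xi_1$ and $\xi_e$. Its area is $O(H^n)$, its radius is $O(H)\ll W$, and $w=1+o(1)$ on it. Thus \eqref{lower} gives $I\ge2|\Omega|-\C(\Omega,h)-o(H^n)$.

For the upper bound, $E$ itself is a competitor in \eqref{Cdef}, so that $J(\xi_1,\xi_*)\ge\C(\Omega,\xi_*-\xi_1)-o(H^n)$. If $p\ge\frac12$ we take $\xi_*=H$, where $w-1$ vanishes, and \eqref{upper} gives the result uniformly in $W$. If $p<\frac12$, appendix \ref{app:level} shows that for any small fixed $\delta>0$ and small enough $T$ there is a level with
\begin{equation}
h-2\delta H\le\xi_*\le h-\delta H,\qquad\big(w(\xi_*)-1\big)m(\xi_*)<1.
\label{level}
\end{equation}
Sending $T\to0$ and then $\delta\to0$ establishes the equality in \eqref{main3}.

It remains to evaluate $\C$ for balls and to bound it for other shapes. Let $\nu=1/(n-1)$ and define
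\begin{equation}
\lambda(\theta)=\nu\sin^\nu\!\theta\int_{\theta_0}^\theta\frac{d\varphi}{\sin^\nu\!\varphi},
\label{lambda}
\end{equation}
with $\theta_0=0$ for now. This is the ratio of height to radius for an $n$-dimensional catenoid, at the point where it makes an angle $\theta$ with its asymptotic plane. Let $\theta_c$ be the first solution of
\begin{equation}
\lambda(\theta_c)=\cot(\theta_c/2)\equiv\lambda_c ,
\label{crit}
\end{equation}
and set
\begin{equation}
F(\lambda)=\begin{cases}1+\cos\theta-\lambda\sin\theta,&\lambda=\lambda(\theta),\quad\theta_0\le\theta\le\theta_c,\\0,&\lambda\ge\lambda_c .\end{cases}
\label{F}
\end{equation}
Appendix \ref{app:cat} shows that $F$ is well defined, and gives a calibration which proves that
\begin{equation}
J(\xi_a,\xi_a+y)\ge j\big(m(\xi_a),y\big),\qquad j(m,y)\equiv m\,\big[2-F(y/r)\big].
\label{J3}
\end{equation}
The same bound holds for any competitor in \eqref{Cdef}, so $\C(\Omega,h)\ge j(|\Omega|,h)$. For a ball it is approached by truncated catenoids, or attained by the empty set. This completes the derivation of \eqref{main3}. For $n=3$ the root of \eqref{crit} is $\lambda_c\approx1.21$.

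\subsection{A region and its mirror image}

Define $\tilde F$ and $\tilde\lambda_c$ by \eqref{lambda}--\eqref{F} with $\theta_0=\pi/2$, so that heights are measured from the neck of the catenoid. This makes sense for all $n\ge2$, and appendix \ref{app:cat} gives
\begin{equation}
\A(E;\xi_a,\xi_a+y)\ge m(\xi_a)\big[1-\tilde F\big(y/r(\xi_a)\big)\big].
\label{Jm}
\end{equation}
We apply \eqref{cut} at the levels $\xi_1$ and $2H-\xi_1$, and use \eqref{Jm} and its reflection on the two halves of the throat. The result is \eqref{mainm}.

For a ball above threshold, join $E_A\cap\{\xi<\xi_1\}$ to its reflection by the solid catenoid that saturates \eqref{Jm} on each half. This competitor has weighted area $2U+2|\Omega|(1-\tilde F)+o(H^n)$, while $S_A=S_B\ge U+|\Omega|-o(H^n)$. So \eqref{mainm} is an equality. For $n=2$ we find $\tilde\lambda_c\approx0.53$, the classical value at which a soap film between two rings has the same area as two disks \cite{Goldschmidt}. For $n=3$, $\tilde\lambda_c\approx0.37$.

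\subsection{Exact vanishing below threshold}

So far we know only that $I=o(|\Omega|)$ below threshold. To obtain iv) we must exclude a thin tube through the throat.

Choose $\delta>0$ so that we remain below threshold after enlarging $|\Omega|$ by a factor $1+\delta$ and shortening $h$ (or $H$ in the mirror case) by $4\delta H$. Let
\[
\xi_t=\xi_1+\delta H,\qquad m_t=m(\xi_t),\qquad\A_t=\A(E;\xi_1,\xi_t),\qquad Q=\int_{\xi_1}^{\xi_t}P\,d\xi .
\]
The right-hand sides of \eqref{J2}, \eqref{J3} and \eqref{Jm} are non-decreasing in $m(\xi_a)$. In cases i) and ii) they give $J(\xi_t,\xi_*)\ge2\min\{m_t,(1+\delta)|\Omega|\}-O(1)$. In case iii) they give $\A(E;\xi_t,H)\ge\min\{m_t,(1+\delta)|\Omega|\}$, and an area of at least $|\Omega|-o(|\Omega|)$ for the other half of the throat. We insert these in \eqref{upper} or \eqref{cut} and use $I\ge0$. In every case,
\begin{equation}
\A_t+\min\big\{m_t,\ 2(1+\delta)|\Omega|-m_t\big\}\le|\Omega|+o(|\Omega|).
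\label{slack}
\end{equation}
Now \eqref{sym} implies $\A_t^2\ge Q^2+(m_t-m(\xi_1))^2$. If $m_t>(1+\delta)|\Omega|$, the left side of \eqref{slack} would be at least $(1+2\delta)|\Omega|-o(|\Omega|)$, which is impossible. Hence $\A_t\le|\Omega|-m_t+o(|\Omega|)$, and therefore
\begin{equation}
Q=o(|\Omega|)=o(H^n).
\label{Qsmall}
\end{equation}

Suppose that $I>0$. Then $E$ is not empty in any layer, since otherwise \eqref{cut} would give $I\le0$. Let $\xi_0$ be the midpoint of $[\xi_1,\xi_t]$ and let $Q(u)=\int_{\xi_0-u}^{\xi_0+u}P\,d\xi$, which is positive for $u>0$. Deleting this layer from $E$ cannot lower the area, and $w\le2$ there, so
\begin{equation}
Q(u)\le2\,[\,m(\xi_0-u)+m(\xi_0+u)\,].
\end{equation}
Since $P\propto m^{1-1/n}$, it follows that $Q'(u)\ge cQ(u)^{1-1/n}$, and so $Q(u)\ge cu^n$. At $u=\delta H/2$ this contradicts \eqref{Qsmall}. Thus $I=0$. For $p\geq\frac12$ all of these estimates are independent of $W$, so the conclusion also holds for the entire second CFT.

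%================================================================
\section{Discussion}
\label{sec:disc}
%================================================================

We have found the low-temperature TMI for regions bounded in any number of directions. The finite threshold of \cite{AFMRR} holds only for $n=1$. A bounded region of radius $R\gg1/\mu$ loses all of its TMI with the second CFT once $\ln(\mu/T)$ exceeds a multiple of $\mu R$ for $d\ge4$, or of $(\mu R)^2$ for $d=3$. As far as the RT formula can tell, no entanglement between the two CFTs remains localized in a region of size $1/\mu$ at extremality. Equivalently, the entanglement plateau of \cite{HMRT} grows to include every bounded region.

The dependence on the partner reveals scales beyond the constant and the logarithm seen in \cite{AFMRR}. A fixed strip needs a partner of width $\ln^2(\mu/T)$. For cylinders and balls, let $R_c$ be the critical radius with the entire second CFT. By \eqref{main2} and \eqref{main3}, a region of radius $R>R_c$ needs a partner of radius $(\mu/T)^{p+o(1)}$, with $p<\frac12$ determined by
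\begin{equation}
\frac{R^2}{R_c^2}=\frac{2(1-p)^2}{p}\quad(n=2),\qquad\frac R{R_c}=2(1-p)\quad(n\ge3,\ R<2R_c).
\end{equation}
A ball with $R_c<R<2R_c$ therefore has TMI of order $sR^n$ with the second CFT, but none with any region whose size is a power of $\ln(\mu/T)$. This strengthens the objection to a localized-quasiparticle picture raised in \cite{AFMRR}. The dependence on the partner saturates at $W\sim T^{-1/2}$. That is also the scaling of $v_B/T$, where $v_B\propto\sqrt T$ is the butterfly velocity near extremality \cite{BD}.

Bentsen, Nguyen and Swingle \cite{BNS} regard the approximate ground space of the SYK model as an error-correcting code, and measure its distance by the mutual information between a subsystem and the whole second copy. In this language the near-extremal brane is a code with finite entropy density, whose largest correctable ball has radius $H/\lambda_c$ for $d\ge4$ and $\sqrt{H/\kappa}$ for $d=3$. This statement refers to order $1/G_N$. Bulk fields add a TMI of order $G_N^0$ \cite{FLM}, which we have not computed. We have likewise left aside the charged correlators of \cite{AFMRR}, to which our bounds do not apply.

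Our derivation used only the symmetry and monotonicity of $w$, its behavior at the horizon and the boundary, and the estimates \eqref{H}--\eqref{wlow}. It applies unchanged to any other near-extremal brane with these properties. Two extensions remain open. One is to allow the shape to vary with $T$, as for a slab that is thin but finite, which should interpolate between our three laws. The other is to move away from $t=0$, where the surfaces leave the static slice and the cutting arguments used here need a replacement.

\appendix

%================================================================
\section{The Throat and the Barrier}
\label{app:throat}
%================================================================

Set $y=1-z$, and write $f=f_{\rm ext}+\tau(z^d-z^{2d-2})/(d-2)$. The extremal function $f_{\rm ext}$ decreases on $(0,1)$ and equals $\kappa^2y^2+O(y^3)$. So for small $\tau$ the ratio $f/(\tau y+\kappa^2y^2)$ is $1+O(y)$, and it is bounded above and below on $0<y\le1$. Hence $f^{-1/2}=(\tau y+\kappa^2y^2)^{-1/2}+O(1)$, and integrating gives
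\begin{equation}
\kappa\xi=-\ln(y+\tau)+O(1).
\end{equation}
At $y=0$ this is \eqref{H}. It also gives $y\le Ce^{-\kappa\xi}$, which implies \eqref{wup} because $z\ge c$ for $\xi\ge1$. Next, $H-\xi\le C\sqrt{y/\tau}$, so for $\xi\le H-1$ we have $y\ge c\tau$ and hence $y\ge ce^{-\kappa\xi}$. Since $w-1\ge y$ and $-w'/w=(d-1)\sqrt f/z\ge cy$, we obtain \eqref{wlow}.

To prove \eqref{barrier}, suppose that a ball of radius $L\ge1$ lies in $\Omega$, and let $r$ be the distance from its center. Consider the graphs $\xi=u_a(r)$ over this ball, where
\begin{equation}
u_a=\epsilon+\frac2\kappa\ln\phi,\qquad\phi=1+a(L^2-r^2),\qquad0<a\le a_0/L,
\end{equation}
and keep only those with $u_a(0)\le H-1$. They foliate a region $K$ adjacent to the cutoff surface. Let $N$ be their unit normal pointing toward larger $\xi$. Since $u''<0$,
\begin{equation}
\nabla\cdot(wN)=\frac{w}{\sqrt{1+u'^2}}\Big[-\frac{u''}{1+u'^2}-\frac{n-1}{r}u'+\frac{w'}{w}\Big]\le\frac{w}{\sqrt{1+u'^2}}\Big[-\nabla^2u+\frac{w'}{w}\Big].
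\end{equation}
We have
\begin{equation}
-\nabla^2u=\frac2\kappa\,\frac{2na\phi+4a^2r^2}{\phi^2}\le\frac2\kappa\,\frac{2na_0+(2n+4)a_0^2}{\phi^2},
\end{equation}
while \eqref{wlow} gives $-w'/w\ge ce^{-\kappa\epsilon}/\phi^2$. For a small constant $a_0<1$ the divergence is therefore strictly negative.

The field $wN$ has norm $w$ and is normal to the last leaf, so the divergence theorem gives
\begin{equation}
\A_w(E\cup K)-\A_w(E)\le\int_{K\setminus E}\nabla\cdot(wN).
\end{equation}
A minimizer $E$ must then contain $K$. If $\xi\le H-2$ and $L\ge a_0^{-1}e^{\kappa(\xi+1)/2}$, the region $K$ reaches depth $\xi+1$ over the center of the ball. This is the first half of \eqref{barrier}, with $C_0=e^{\kappa/2}/a_0$. The second half follows by applying the same argument to the complement of $E$.

%================================================================
\section{Calibration by Catenoids}
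\label{app:cat}
%================================================================

Both choices of $\theta_0$ in \eqref{lambda} give solutions of
\begin{equation}
\lambda'=\nu(1+\lambda\cot\theta),\qquad\lambda(\theta_0)=0 .
\label{ode}
\end{equation}
As long as $\lambda\le\cot(\theta/2)$ we have $\lambda'>0$. This is clear for $\theta\le\pi/2$, and for larger $\theta$ it follows from $\cot(\theta/2)|\cot\theta|=|\cos\theta|/(1-\cos\theta)<1$. On the other hand $\lambda\to0$ as $\theta\to\pi$, so $\lambda$ cannot increase forever. Hence $\theta_c<\pi$ exists, and $\lambda$ is invertible on $[\theta_0,\theta_c]$. Since $F=\sin\theta\,[\cot(\theta/2)-\lambda]$ on this interval, $F$ is continuous and is positive precisely for $\lambda<\lambda_c$. Equation \eqref{ode} also gives
\begin{equation}
dF/d\lambda=-n\sin\theta\qquad(\lambda<\lambda_c).
\label{dF}
\end{equation}

Now define $V(r,y)=\omega_nr^n[1-F(y/r)]$. By \eqref{dF},
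\begin{equation}
(\partial_rV,\partial_yV)=\begin{cases}P\,(-\cos\theta,\ \sin\theta),&y/r<\lambda_c,\\P\,(1,\ 0),&y/r>\lambda_c .\end{cases}
\label{gradV}
\end{equation}
Thus $V$ is continuous and piecewise smooth, with $|\nabla V|=P$. By \eqref{sym}, every set obeys
\begin{equation}
\A(E;\xi_a,\xi_a+y)\ge V\big(r(\xi_a),y\big)-V\big(r(\xi_a+y),0\big).
\end{equation}
For $\theta_0=0$ we have $V(r,0)=-\omega_nr^n$, which gives \eqref{J3}. For $\theta_0=\pi/2$ we have $V(r,0)=0$, which gives \eqref{Jm}. The right-hand sides of \eqref{J3} and \eqref{Jm} are non-decreasing in $m$ by \eqref{gradV}.

Equality holds along the lines of steepest descent of $V$. Starting from $y/r<\lambda_c$, the ratio $y/r$ decreases along such a line and $r^{n-1}\sin\theta$ is constant, so the line generates a catenoid. For $\theta_0=\pi/2$ it reaches $y=0$ at the neck and saturates \eqref{Jm}. For $\theta_0=0$ it reaches $y=0$ only as $r\to\infty$. In that case we start it at $(R,h+y_0)$ and stop at $y=y_0$. This gives a bounded competitor in \eqref{Cdef} whose value is at most $j(\omega_nR^n,h+y_0)$, since $j\geq0$ at the stopping point. Sending $y_0\to0$ shows that $\C=j(|\Omega|,h)$ for balls.

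Finally, for $\theta_0=0$ and small $\lambda$ we have $\theta\simeq(n-2)\lambda$, so that $2-F\simeq n(n-2)\lambda^2/2$. As $2-F>0$ for all $\lambda>0$, this implies
\begin{equation}
j(m,1)\ge c\,m^{1-2/n}\qquad(m\ge1).
\label{jlow}
\end{equation}

%================================================================
\section{Choice of the Cutting Level}
\label{app:level}
%================================================================

Here we prove \eqref{level} for $n\ge3$ and $p<\frac12$. Take $\delta$ small enough that $h-2\delta H>H$. On the interval $[h-2\delta H,\,h-\delta H]$, the mirror of \eqref{wup} gives $w-1\le Ce^{-\kappa\delta H}W^{-2}$. Since $m\le\omega_nW^n$,
\begin{equation}
(w-1)\,m\le Ce^{-\kappa\delta H}\,m^{1-2/n}.
\end{equation}
Suppose that $(w-1)m\ge1$ throughout the interval, so that in particular $m\ge1$. Then \eqref{upper} and $I\ge0$ give
\begin{equation}
J(\xi_1,\xi)\le CH^n+(w-1)m\le CH^ne^{-\kappa\delta H}\,m(\xi)^{1-2/n}.
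\end{equation}
On the other hand, \eqref{J3} and \eqref{jlow} give $J(\xi_1,\xi+1)\ge J(\xi,\xi+1)\ge c\,m(\xi)^{1-2/n}$. Together these imply
\begin{equation}
m(\xi+1)^{1-2/n}\ge cH^{-n}e^{\kappa\delta H}\,m(\xi)^{1-2/n}.
\end{equation}
Iterate this a fixed number of times greater than $(n-2)/\delta$, which fits in the interval for large $H$. The result exceeds $e^{(n-2)\kappa H}$. But $m^{1-2/n}\le CW^{n-2}\le Ce^{(n-2)\kappa H/2}$, a contradiction.

\end{document}
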